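# Hadwiger theorems and invariant Crofton formulas for non-compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the invariant generalized valuations on isotropic pseudo-Riemannian spaces of signature $(p,q)$, where $p,q\ge2$ and $p+q\ge5$. This covers the flat spaces with isotropy $U(a,b)$, $SU(a,b)$, $Sp(a,b)$, $G_{2(2)}$, $Spin(3,4)$ or $Spin(8,1)$, and the indefinite complex, quaternionic and octonionic projective spaces. We also answer Faifman's question whether every invariant valuation has an invariant Crofton formula. The answer is yes for all these flat spaces. It is yes for every group if the valuation is continuous and has degree or codegree at most 3. It is no in general, with counterexamples whenever degree and codegree are at least 4. Finally, we prove Faifman's conjecture on the number of $O(p,q)$-invariant Crofton distributions.

## 1. Introduction

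Let $V=\mathbb R^n$. We write $\mathrm{Val}_k$ and $\mathrm{Val}_k^{-\infty}$ for the continuous and the generalized translation-invariant complex valuations of degree $k$. A superscript $+$ marks the even ones. The smooth and the generalized valuations on a manifold $M$ are denoted by $\mathcal V^{\infty}(M)$ and $\mathcal V^{-\infty}(M)$.

### Previous results

For compact groups transitive on the sphere, Hadwiger-type theorems are due to Hadwiger, Alesker [A2], Bernig [B1, B2, B3] and Bernig–Voide [BV]. Invariant Crofton formulas then exist by averaging.

In indefinite signature, Alesker–Faifman [AF] and Bernig–Faifman [BF2] classified the generalized valuations invariant under $SO_0(p,q)$. Faifman [F] proved that all $O(p,q)$-invariant ones have invariant Crofton formulas. Bernig, Faifman and Solanes extended both results to spaces of constant curvature [BFS1, BFS2]. To my knowledge, no classification was known for the smaller isotropy groups.

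Two problems were left open in [F].

* **Question.** Let $-I\in G\subset GL(V)$. Is every $G$-invariant generalized valuation given by a $G$-invariant Crofton distribution?
* **Conjecture.** The $O(p,q)$-invariant Crofton distributions on $\mathrm{Gr}_k(\mathbb R^{p,q})$ form a space of dimension $\min(p,q,k,n-k)+1$. The lower bound is proved in [F], as is equality for $\min(p,q)\le1$ and for signature $(2m,2)$.

### New results

Let $Q(x)=|x_+|^2-|x_-|^2$ on $V=\mathbb R^p\oplus\mathbb R^q$, where $p,q\ge2$. Call a closed connected subgroup $G\subset SO(p,q)$ **isotropic** if it is transitive on each level set of $Q$ in $V\setminus\{0\}$.

Such a group is irreducible. Its Lie algebra $\mathfrak g$ is therefore reductive, with centre zero or spanned by a complex structure, and hence algebraic. By [Mo] we may conjugate $G$ so that $\mathfrak g$ is closed under transposition. Define
$$\mathfrak g^c=\left\{\begin{pmatrix}A&B\\-B^T&D\end{pmatrix}:\begin{pmatrix}A&B\\B^T&D\end{pmatrix}\in\mathfrak g\right\},\qquad \kappa=\mathrm{diag}(I_p,\,iI_q).$$
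Conjugation by $\kappa^{\pm1}$ maps $\mathfrak g^c\otimes\mathbb C$ onto $\mathfrak g\otimes\mathbb C$. The connected group $G^c\subset SO(n)$ with Lie algebra $\mathfrak g^c$ is compact. It is transitive on the sphere, because $\dim\mathfrak g^ce_1=\dim \mathfrak ge_1=n-1$.

Let $M=\mathcal G/G$ be a symmetric space, with $\mathcal G$ connected and $\mathrm{Lie}(\mathcal G)=\mathfrak g\oplus V$. A **Riemannian form** of $M$ is a symmetric space $M^c=\mathcal G^c/G^c$ such that $\kappa^{\pm1}$ induce isomorphisms of the complexified Lie algebras $\mathfrak g^c\oplus V$ and $\mathfrak g\oplus V$.

The flat space $(G\ltimes V)/G$ has the Riemannian form $(G^c\ltimes V)/G^c$. The pseudospheres, $\mathbb CP^{a,b}$, $\mathbb HP^{a,b}$ and $F_{4(-20)}/Spin_0(8,1)$ have the Riemannian forms $S^n$, $\mathbb CP^{a+b}$, $\mathbb HP^{a+b}$ and $\mathbb OP^2$. Up to coverings and scaling, these are the non-flat isotropic manifolds of indefinite signature [W].

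**Theorem A.** *Let $G$ be isotropic and $n\ge5$, and let $M=\mathcal G/G$ have a Riemannian form $M^c$. There are explicit injective linear maps*
$$W_\pm:\mathcal V^\infty(M^c)^{\mathcal G^c}\longrightarrow\mathcal V^{-\infty}(M)^{\mathcal G}.$$
*Their images span $\mathcal V^{-\infty}(M)^{\mathcal G}$ and intersect in $\mathrm{span}(\chi,\mathrm{vol})$. In the flat case, for $1\le k\le n-1$,*
$$(\mathrm{Val}_k^{-\infty})^G=W_+(\mathrm{Val}_k^{G^c})\oplus W_-(\mathrm{Val}_k^{G^c}).$$

For compact $M^c$, Alesker's filtration [A3] and averaging give $\dim\mathcal V^\infty(M^c)^{\mathcal G^c}=\dim\mathrm{Val}^{G^c}$. The compact classifications therefore yield the following total dimensions, where $m=a+b\ge3$.

| Space | Dimension of the invariant generalized valuations |
|---|---|
| $\mathbb C^{a,b}$ with $U(a,b)$, and $\mathbb CP^{a,b}$ | $m^2+3m$ |
| $\mathbb C^{a,b}$ with $SU(a,b)$ | $m^2+3m+8$ for even $m$, and $m^2+3m+4$ for odd $m$ |
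| $\mathbb R^{3,4}$ with $G_{2(2)}$, and $\mathbb R^{4,4}$ with $Spin_0(3,4)$ | $18$ |
| $\mathbb R^{8,8}$ with $Spin_0(8,1)$, and $F_{4(-20)}/Spin_0(8,1)$ | $284$ |

The quaternionic dimensions follow in the same way from [B3].

**Theorem B.** *Let $1\le k\le n-1$ and $N=\min(k,n-k)$.*

1. *If $G$ is isotropic and $n\ge5$, every $\phi\in(\mathrm{Val}_k^{-\infty})^G$ has a $G$-invariant Crofton distribution.*
2. *Let $N\le3$, and let $G\subset GL(V)$ be any subgroup. Every $\phi\in(\mathrm{Val}_k^{+,-\infty})^G$ whose Klain function lies in $L^r$ for some $r>1$ has a $G$-invariant Crofton distribution. This includes every even continuous invariant valuation.*
3. *Let $N\ge4$. There are a closed subgroup $G\subset GL(V)$, containing $-I$ and having finitely many components, and a valuation $\phi\in(\mathrm{Val}_k^{+,-\infty})^G$ with no $G$-invariant Crofton distribution.*

**Theorem C.** *Faifman's conjecture holds for all $p,q,k$.*

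The valuations in B(3) are generalized, as in the Question. I do not know whether there are counterexamples with $G$ reductive, with a continuous Klain function, or with $N\in\{2,3\}$. Kinematic formulas are not treated here.

**Sources of the methods.** Boundary values in a complexified metric were used for $O(p,q)$ in [BFS2]. They go back to [GKO] in representation theory; see also [S]. Lemma 3.1 follows the pattern of Kostant's theorem on covariants [Ko]. The map $f\mapsto f\log|f|$ in §6 is familiar from [KP]. Euler classes as obstructions to invariant measures appear in [HT].

## 2. Results used from the literature

**(F1) Differential forms** [BB, AB, BF1]. On an oriented $n$-manifold, generalized valuations correspond naturally and bijectively to pairs $(\zeta,\tau)$. Here $\zeta$ is a generalized function and $\tau$ is a generalized $n$-form on the cosphere bundle, subject to
$$d\tau=0,\qquad\alpha\wedge\tau=0,\qquad\pi_*\tau=\pm d\zeta,$$
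where $\alpha$ is a contact form and the sign depends on conventions. The correspondence is weakly continuous. A valuation is smooth exactly when its pair is smooth. The Euler characteristic is $(1,0)$ and the volume is $(0,\pi^*\mathrm{vol})$. On $V$, the translation-invariant generalized valuations form $\mathrm{Val}^{-\infty}$.

**(F2) The Klain and Crofton maps** [A1, A2, AF]; see [F, §§2–3]. Let $J_s(V,l)$ be the space of smooth functions on non-zero decomposable $l$-vectors with $F(tw)=|t|^sF(w)$. These are the sections of $\mathrm{Dens}(E)^s$ over $\mathrm{Gr}_l(V)$.

For a positive definite form $P$, let $F_P(w)$ be the $P$-norm of $w$. Let $\mathcal K(V,l)\subset J_1(V,l)$ be the closed span of the $F_P$. By Alesker's irreducibility theorem and the closedness of its range, the Klain map identifies the smooth even valuations of degree $l$ with $\mathcal K(V,l)$.

For $l=n-k$, the Crofton map is the restriction
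$$\mathrm{Cr}:J_1(V,l)^*\otimes\mathrm{Dens}(V)\longrightarrow\mathcal K(V,l)^*\otimes\mathrm{Dens}(V)=\mathrm{Val}_k^{+,-\infty}.$$
A Crofton distribution can also be viewed as a generalized function $m$ of degree $-n-1$ on decomposable $l$-vectors, with $(gm)(w)=|\det g|^{-l-1}m(g^{-1}w)$. The Klain map extends injectively to $\mathrm{Val}_k^{+,-\infty}$, and $\mathrm{Kl}\circ\mathrm{Cr}$ is the cosine transform.

**(F3) Eigenvalues** [OP]. The irreducible $O(n)$-components of $L^2(\mathrm{Gr}_k)$ are indexed by integers $\lambda_1\ge\dots\ge\lambda_N\ge0$. For $s>0$, the operator $T_s$ with kernel $|\cos(E,F)|^s$ acts on them by
$$t_\lambda(s)=(-1)^{|\lambda|}\,t_0(s)\prod_{j=1}^N\frac{\left(-\frac{s+j-1}2\right)_{\lambda_j}}{\left(\frac{s+n-j+1}2\right)_{\lambda_j}}.\tag{1}$$
Here $t_0$ is positive and continuous, and $(x)_j=x(x+1)\cdots(x+j-1)$.

## 3. Invariant distributions across the light cone

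In §§3–5, $G$ is isotropic and $n\ge5$. The form on $V^*$ dual to $Q$ is also denoted by $Q$.

Let $(\rho,S)$ be a finite-dimensional rational representation of $GL_n(\mathbb C)$. Matrices act on $S$-valued functions on $V^*$ by $(g\tau)(\xi)=\rho(g)\tau(g^T\xi)$. For polynomial $\tau$ this makes sense for complex $g$. Among $S$-valued functions on $V^*\setminus\{0\}$ that are positively homogeneous of degree $d$, let

* $\mathcal A(S,d)$ be the space of smooth $G^c$-invariant functions;
* $\mathcal D(S,d)$ be the space of generalized $G$-invariant functions.

The group $G^c$ is transitive on the simply connected sphere, so its stabilizers are connected. Hence $\mathcal A(S,d)$ has finite dimension $\nu=\dim S^{\mathfrak g^c_{e_1}}$. Expansion in spherical harmonics gives a basis $R_j|\xi|^{d-d_j}$, $1\le j\le\nu$, where $R_j$ is an invariant harmonic polynomial, homogeneous of degree $d_j$. The polynomials $P_j=\kappa R_j$ form a basis of the $G$-invariant $Q$-harmonic polynomial maps $V^*\to S$.

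Define $W_\pm:\mathcal A(S,d)\to\mathcal D(S,d)$ by
$$W_\pm\big(R\,|\xi|^{2\lambda}\big)=(\kappa^{\pm1}R)\,(Q\pm i0)^\lambda\tag{2}$$
for invariant homogeneous polynomials $R$. This is consistent, because $\kappa^{\pm1}|\xi|^2=Q$ and $t(t\pm i0)^\lambda=(t\pm i0)^{\lambda+1}$. If $D$ is a homogeneous $G^c$-invariant differential operator with polynomial coefficients, the chain rule gives
$$W_\pm D=(\kappa^{\pm1}D\kappa^{\mp1})W_\pm.\tag{3}$$

The key point is that the stabilizer of a null vector has no extra invariants.

**Lemma 3.1.** *For every real $\xi\ne0$, null or not, the vectors $P_1(\xi),\dots,P_\nu(\xi)$ form a basis of $S^{\mathfrak g_\xi}$.*

*Proof.* Let $G_{\mathbb C}$ be the connected algebraic group with Lie algebra $\mathfrak g\otimes\mathbb C$. Let $t=Q(\xi)$, and let $C_t$ be the irreducible complex quadric $Q=t$. The orbit $O=G_{\mathbb C}\xi$ has dimension $n-1$, so it is the unique open orbit in $C_t$.

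The polynomial ring is $\mathbb C[Q]\otimes\{\text{harmonics}\}$. Restriction is therefore an equivariant bijection from harmonic polynomials onto $\mathbb C[C_t]$. An invariant harmonic map that vanishes at $\xi$ vanishes on $O$, hence on $C_t$, hence identically. So the $P_j(\xi)$ are linearly independent.

If $t\ne0$, then $O$ contains $\sqrt t\,e_1$. Thus $\dim S^{\mathfrak g_\xi}=\nu$, and we are done.

Let $t=0$. We claim that $C_0\setminus O$ has codimension at least 2 in $C_0$. Since $n\ge5$, the ring $\mathbb C[C_0]$ is factorial (Klein–Nagata; see [Ha, Exercise II.6.5]). A component of $C_0\setminus O$ of codimension one would be a $G_{\mathbb C}$-stable cone. It would therefore be cut out by a homogeneous semi-invariant of some degree $e\ge1$.

Represent this semi-invariant by a harmonic polynomial and apply $\kappa^{-1}$. The result is a $G^c$-semi-invariant polynomial $h$ not divisible by $|\xi|^2$. But $|h|$ is constant on the unit sphere, so $h\bar h$ is a non-zero multiple of $|\xi|^{2e}$. The irreducible real polynomial $|\xi|^2$ then divides $h$. This contradiction proves the claim.

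The smooth variety $C_0\setminus\{0\}$ is homotopy equivalent to the Stiefel manifold $V_2(\mathbb R^n)$, which is simply connected. By the claim, $O$ is simply connected too. Hence the stabilizer of $\xi$ in $G_{\mathbb C}$ is connected.

Each $s\in S^{\mathfrak g_\xi}$ therefore defines a regular equivariant map $g\xi\mapsto\rho(g)s$ on $O$. By the claim and the normality of $C_0$, this map extends to $C_0$. It is thus the restriction of an invariant harmonic map, so $s$ lies in the span of the $P_j(\xi)$. ∎

**Proposition 3.2.**

(a) *Every $G$-invariant $S$-valued generalized function on $V^*\setminus\{0\}$ is uniquely of the form $\sum_jP_j\,u_j(Q)$, where the $u_j$ are generalized functions on $\mathbb R$.*

(b) *If $d<0$, or if $d=0$ and $S^G=0$, then $W_\pm$ are injective and*
$$\mathcal D(S,d)=W_+\mathcal A(S,d)\oplus W_-\mathcal A(S,d).$$

*Proof.* (a) For every $\xi\ne0$, the map $X\mapsto X\xi$ sends $\mathfrak g$ onto $\ker dQ_\xi$. So the algebras $\mathfrak g_\xi$ form a smooth vector bundle.

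An invariant $\tau$ satisfies $\rho(X)\tau=\partial_{X\xi}\tau$ for $X\in\mathfrak g$. Combining these equations with smooth coefficients gives $\rho(X(\xi))\tau=0$ for every smooth section $X(\xi)\in\mathfrak g_\xi$. By Lemma 3.1, the bundle map $S\to\mathrm{Hom}(\mathfrak g_\xi,S)$ has constant rank, and the $P_j$ form a frame of its kernel. Hence $\tau=\sum P_jv_j$ for unique scalar generalized functions $v_j$.

Each $v_j$ is invariant, so it is killed by every vector field tangent to the fibres of $Q:V^*\setminus\{0\}\to\mathbb R$. This map is a surjective submersion with connected fibres. Therefore $v_j=u_j(Q)$ for a unique $u_j$.

(b) If $\tau$ has degree $d$, then $u_j$ is homogeneous of degree $\lambda_j=(d-d_j)/2$. The hypothesis gives $\lambda_j<0$. For $\lambda<0$, the two distributions $(t\pm i0)^\lambda$ form a basis of the homogeneous distributions of degree $\lambda$ on $\mathbb R$. Finally, $W_\pm$ maps $\mathcal A(S,d)$ isomorphically onto the span of the $P_j(Q\pm i0)^{\lambda_j}$. ∎

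## 4. Proof of Theorem A

Let $(\zeta,\tau)$ be an invariant pair as in (F1). Then $\zeta$ is constant. The condition on $\pi_*\tau$ is automatic, because $M$ carries no non-zero invariant 1-form. So we must classify the invariant forms $\tau$ with $d\tau=0$ and $\alpha\wedge\tau=0$.

Lift $\tau$ to $T^*M\setminus0=\mathcal G\times_G(V^*\setminus\{0\})$, and split the tangent bundle by the canonical connection. Invariant generalized forms become $G$-invariant generalized functions on $V^*\setminus\{0\}$ with values in the spaces
$$S^{a,b}=\Lambda^aV^*\otimes\Lambda^bV\otimes\mathbb C.$$
Here $a$ is the horizontal degree and $b$ the vertical degree. A form descends to the cosphere bundle exactly when it is dilation invariant and is killed by the contraction $\iota$ with the Euler field. We take $\alpha$ to be the tautological 1-form.

The canonical connection is torsion-free, and invariant tensors are parallel. Hence $d=d_0+d_2$. The operator $d_0$ is the exterior derivative in $\xi$ and has bidegree $(0,1)$. The operator $d_2$ is the derivation of bidegree $(2,-1)$ that replaces the vertical form $d\xi$ by $\Omega\xi$, where $\Omega$ is the curvature. The component of bidegree $(2,-2)$ in Cartan's formula gives $\iota d_2=-d_2\iota$.

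We thus have $\tau=\sum_{r\ge0}\tau_r$ with $\tau_r\in\mathcal D(S^{n-r,r},-r)$, and the equations are
$$\iota\tau_r=0,\qquad\alpha\wedge\tau_r=0,\qquad d_0\tau_r+d_2\tau_{r+2}=0.\tag{4}$$
The same description holds for smooth invariant forms on $M^c$, with $\mathcal A$ in place of $\mathcal D$.

All operators in (4) have polynomial coefficients, and $\kappa^{\pm1}$ conjugate those of $M^c$ to those of $M$. By (3), $W_\pm$ maps solutions to solutions. We define $W_\pm$ on valuations by $(\zeta,\tau)\mapsto(\zeta,W_\pm\tau)$.

Now let $\tau$ solve (4) on $M$. For $r\ge1$, write $\tau_r=\tau_r^++\tau_r^-$ by Proposition 3.2(b). The equations (4) with $r\ge1$ have negative homogeneity, except for $\iota\tau_1=0$ and $\alpha\wedge\tau_1=0$. These two have degree 0 and take values in $G$-modules isomorphic to $V\otimes\mathbb C$, which has no invariants. By Proposition 3.2(b), all equations with $r\ge1$ hold separately for $\tau^+$ and $\tau^-$.

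It remains to treat $r=0$. By Proposition 3.2(a), $\tau_0=(a+b\,\mathbf 1_{Q>0})\,\mathrm{vol}$ for constants $a,b$. Thus
$$d_0\tau_0=\frac b{2\pi i}\big((Q-i0)^{-1}-(Q+i0)^{-1}\big)\,dQ\wedge\mathrm{vol}.$$
The $W_+$-component of the equation $d_0\tau_0+d_2\tau_2=0$ is
$$d_2\tau_2^+=\frac b{2\pi i}(Q+i0)^{-1}dQ\wedge\mathrm{vol}.$$
Apply $\iota$. The left side becomes $-d_2\iota\tau_2^+=0$. The right side becomes $\frac b{\pi i}\mathrm{vol}$, since $\iota\,dQ=2Q$. Hence $b=0$ and $d_2\tau_2^\pm=0$.

So $\tau=a\,\mathrm{vol}+\tau^++\tau^-$, and each summand solves (4). By (3) and the injectivity in Proposition 3.2(b), $\tau^\pm=W_\pm\sigma^\pm$ for unique solutions $\sigma^\pm$ on $M^c$ with $\sigma_0^\pm=0$.

Let $\mathcal V_0$ be the space of invariant valuations on $M^c$ with $\zeta=0$ and $\tau_0=0$. We have shown that
$$\mathcal V^\infty(M^c)^{\mathcal G^c}=\mathbb C\chi\oplus\mathbb C\,\mathrm{vol}\oplus\mathcal V_0,\qquad
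\mathcal V^{-\infty}(M)^{\mathcal G}=\mathbb C\chi\oplus\mathbb C\,\mathrm{vol}\oplus W_+\mathcal V_0\oplus W_-\mathcal V_0.$$
In the flat case $d_2=0$, and the valuations of degree $k\ge1$ are the pairs $(0,\tau_{n-k})$. This gives the last assertion. ∎

## 5. Proof of Theorem B(1)

By Theorem A it suffices to treat $W_\pm\psi$ for $\psi\in\mathrm{Val}_k^{G^c}$. Such a $\psi$ is smooth, and it is even by [B2]. By averaging, it has a smooth $G^c$-invariant Crofton density $m$.

The form of $\psi$ is $\tau=\sum a_jR_j|\xi|^{2\lambda_j}$, so $\psi$ is $SO(n)$-finite. After projecting onto finitely many $SO(n)$-types, we may assume that $m$ is $SO(n)$-finite too. Then $m(w)=R(w)|w|^{2\lambda}$, where $R$ is an even homogeneous polynomial on $\Lambda^lV$ and $l=n-k$.

Put $\kappa_z=\mathrm{diag}(I_p,e^zI_q)$. For a unit decomposable $w$ spanning $E$, let $A$ be the symmetric operator on $E$ representing $|x_+|^2$, so that $0\le A\le1$. For real $z$, the density $m_z=\kappa_zm$ is
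$$m_z(w)=e^{-q(l+1)z}\,R(\kappa_z^{-1}w)\,\exp\Big(\lambda\,\mathrm{tr}\log\big(A+e^{-2z}(1-A)\big)\Big).$$
For $|\mathrm{Im}\,z|<\pi/2$, the spectrum of $A+e^{-2z}(1-A)$ avoids $(-\infty,0]$. The formula therefore defines a holomorphic family of smooth densities on this strip. For $z=iy$ the eigenvalues have modulus between $\cos y$ and $1$. Hence $\|m_{iy}\|_\infty\le C(\cos y)^{-L}$ for some integer $L$.

Let $Z=\mathrm{diag}(0,I_q)$. The identity $\partial_zm_z=Zm_z$ holds for real $z$, hence on the strip. For a test section $F$ and every $j$,
$$\frac{d^j}{dy^j}\langle m_{iy},F\rangle=\langle m_{iy},(-iZ)^jF\rangle=O\big((\cos y)^{-L}\big).$$
Take $j=L+2$ and integrate $L+1$ times. This shows that the first derivative is bounded. By the Banach–Steinhaus theorem, the limits $m_\pm=\lim_{y\to\pm\pi/2}m_{iy}$ exist as distributions.

For $Y\in\mathfrak g^c$ we have $(\kappa_zY\kappa_z^{-1})m_z=0$, first for real $z$ and then on the strip. In the limit, $\mathfrak g$ annihilates $m_\pm$. So $m_\pm$ is $G$-invariant.

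By the same continuation argument, the form of $\mathrm{Cr}(m_z)$ is
$$\tau_z=\sum a_j(\kappa_zR_j)\,\big(|\xi_+|^2+e^{2z}|\xi_-|^2\big)^{\lambda_j}.$$
On the unit sphere,
$$|\xi_+|^2+e^{2iy}|\xi_-|^2=-ie^{iy}\sin y\,\big(Q(\xi)+i\cot y\big).$$
The prefactor tends to $1$ as $y\to\pm\pi/2$. Hence $\tau_{iy}\to W_\pm\tau$, and $\mathrm{Cr}(m_\pm)=W_\pm\psi$. ∎

For the unitary groups the formulas are very explicit. Let $\omega$ be the imaginary part of the Hermitian form on $\mathbb C^{a,b}$, and write
$$\det\big((Q+t\omega)|_E\big)=\sum_j\sigma_j(E)\,t^{2j}.$$
Let $\det(Q\pm i0)^\lambda$ denote the limit of $\det\big((|x_+|^2+e^{i\theta}|x_-|^2)|_E\big)^\lambda$ as $\theta\to\pm\pi$. Determinants are taken in Euclidean orthonormal bases of $E$.

**Corollary 5.1.** *Let $a+b\ge3$ and $1\le k\le n-1$. The Crofton distributions*
$$\sigma_j\,\det(Q\pm i0)^{-\frac{n+3}2}\quad\text{on }\mathrm{Gr}_{n-k}(\mathbb C^{a,b}),\qquad0\le j\le\lfloor N/2\rfloor,$$
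*define a basis of $(\mathrm{Val}_k^{-\infty})^{U(a,b)}$.*

*Proof.* In the definite case the generating polynomial is a fixed power of $1+t^2$ times $\prod_{i\le\lfloor N/2\rfloor}(1+t^2\cos^2\theta_i)$, where the Kähler angles $\theta_i$ are arbitrary. So the listed $\sigma_j$ are linearly independent.

They are quadratic in the Plücker coordinates. Hence they lie in the image of $T_2$, which by (1) involves only types with $\lambda_1\le1$. By (1) again, $T_1$ is injective on these types. Since $\dim\mathrm{Val}_k^{U(a+b)}=\lfloor N/2\rfloor+1$ by [A2], they define a basis of that space. Now apply the preceding proof and Theorem A. ∎

## 6. Proof of Theorem B(2)

Let $I_s$ be the space of distributions on $\mathrm{Gr}_{n-k}(V)$ with values in $\mathrm{Dens}(V/F)^s$. Pull densities back along $E\to V/F$ and integrate over $F$. This defines a $GL(V)$-equivariant map from $I_s$ to the generalized sections of $\mathrm{Dens}(E)^s$ over $\mathrm{Gr}_k(V)$.

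In Euclidean trivializations this map is $T_s$. An element $g$ acts on $I_s$ by $\mu\mapsto j_g^s\,g_*\mu$, where $j_g$ is a smooth positive function.

Let $|s-1|\le\frac12$. Since $N\le3$, the only factor in (1) that can vanish is $(1-s)/2$. It occurs once if $\lambda_2\ge2$ and does not occur otherwise. (Put $\lambda_2=0$ if $N=1$.) Define
$$b_\lambda(s)=\begin{cases}1/t_\lambda(s),&\lambda_2\le1,\\ (s-1)/t_\lambda(s),&\lambda_2\ge2.\end{cases}$$
These functions extend continuously to $s=1$. The $i$-th factors of the numerator and denominator Pochhammer symbols in (1) have ratio $1+O(1/i)$. Hence $|b_\lambda(s)|\le C(1+|\lambda|)^L$, uniformly in $s$.

Let $f=\mathrm{Kl}(\phi)$, and let $\Pi_\lambda$ be the projection onto the type $\lambda$. Since $f$ lies in the image of $T_1$, we have $\Pi_\lambda f=0$ for $\lambda_2\ge2$. Put
$$f_s=f\,|f|^{s-1},\qquad h_s=\frac{f_s-f}{s-1},\qquad h_1=f\log|f|,$$
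all equal to zero where $f=0$. The function $f_s$ represents a $G$-invariant section of $\mathrm{Dens}(E)^s$. Because $f\in L^r$ with $r>1$, dominated convergence shows that $f_s$ and $h_s$ are continuous in $L^1$ for $s$ near $1$. Set
$$\mu_s=\sum_{\lambda_2\le1}b_\lambda(s)\,\Pi_\lambda f_s+\sum_{\lambda_2\ge2}b_\lambda(s)\,\Pi_\lambda h_s.$$
By the polynomial bound, the series converges uniformly in $s$ in a Sobolev space of sufficiently negative order. So $\mu_s$ is continuous in $s$. It satisfies $T_s\mu_s=f_s$, also at $s=1$.

For $s\ne1$ the operator $T_s$ is injective and equivariant, so $\mu_s\in I_s$ is $G$-invariant. Letting $s\to1$ shows that $\mu_1$ is $G$-invariant. Finally $\mathrm{Kl}(\mathrm{Cr}\,\mu_1)=T_1\mu_1=f$, so $\mathrm{Cr}(\mu_1)=\phi$. ∎

## 7. Proof of Theorem B(3)

### 7.1 An Euler class obstruction

Let $U=U_1\oplus U_2\oplus U_3$ with $U_i=\mathbb R^2$, and let $H=SL(U_1)\times SL(U_2)\times SL(U_3)$.

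**Lemma 7.1.** *Every $H$-invariant distribution $\nu$ on $\mathrm{Gr}_3(U)$ satisfies $\nu(1)=0$.*

*Proof.* Let $X=H/SO(2)^3$, a product of three hyperbolic planes. Its points are Euclidean metrics on $U$. So the oriented bundle $X\times U$ has an $H$-invariant metric.

It also has an invariant metric connection $\nabla$, the sum of the canonical connections on the bundles $X\times U_i$. The curvature of the $i$-th summand is a non-zero multiple of the area form of the $i$-th factor. Hence the Euler form $e$ of $\nabla$ is a non-zero multiple of the volume form of $X$.

For $E\in\mathrm{Gr}_3(U)$, let $\nabla^E$ be the metric connection obtained by projecting $\nabla$ to the subbundle $X\times E$ and to its orthogonal complement. Its curvature is block diagonal with blocks of odd size, so its Pfaffian vanishes. The Chern–Simons transgression form of the pair $(\nabla,\nabla^E)$ is therefore a 5-form $\beta_E$ on $X$ with $d\beta_E=e$. It depends smoothly on $E$, and $h_*\beta_E=\beta_{hE}$ for $h\in H$.

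The form $\beta=\int\beta_E\,d\nu(E)$ is $H$-invariant and satisfies $d\beta=\nu(1)\,e$. Rotation by $\pi/2$ in each $U_i$ fixes the base point of $X$ and acts by $-1$ on its tangent space. So invariant forms of odd degree vanish. Thus $\beta=0$ and $\nu(1)=0$. ∎

Let $\mathcal P(U)\subset J_2(U,3)$ be the space of quadratic forms in the Plücker coordinates. Let $\omega_i$ be the area form of $U_i$, viewed as a form on $U$. With indices modulo 3, define
$$f(v_1\wedge v_2\wedge v_3)=\det\big(\omega_i(v_{j+1},v_{j+2})\big)_{i,j}.$$
A change of basis by $A\in GL_3$ multiplies the right side by $(\det A)^2$. So $f\in\mathcal P(U)$, and $f$ is $H$-invariant. It is not zero: if $a_i,b_i$ is a symplectic basis of $U_i$ and $v_j=a_{j-1}+b_{j-2}$, the matrix is the identity.

Since $H$ is semisimple, there is an $H$-invariant functional $\ell$ on $\mathcal P(U)$ with $\ell(f)=1$. We then have:

> $(*)$ The functional $\ell$ has no continuous $H$-invariant extension to $J_2(U,3)$.

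Indeed, if $\tilde\ell$ were one, the distribution $\varphi\mapsto\tilde\ell(\varphi f)$ would contradict Lemma 7.1.

### 7.2 Reduction to a hyperplane

Let $V=V_1\oplus\mathbb Re$, let $1\le l\le n-1$, and put $b=n-l$. For $u\in V_1$ and $t\ne0$, let $n_u$ and $a_t$ be the maps that fix $V_1$ pointwise and send $e$ to $e+u$ and $te$ respectively.

The open set $\Omega=\mathrm{Gr}_l(V)\setminus\mathrm{Gr}_l(V_1)$ is the vector bundle over $\mathrm{Gr}_{l-1}(V_1)$ with fibres $V_1/E'$. For $F\in J_s(V,l)$ supported in $\Omega$, put
$$RF(w)=\int_{V_1/E'}F\big(w\wedge(e+x)\big)\,d_wx.$$
Here $w$ spans $E'$, and $d_wx$ is the density $|\det(w\wedge\cdot)|$. The map $R$ is onto $J_{s+1}(V_1,l-1)$. For $h\in GL(V_1)$, extended by $he=e$, we have
$$R(F\circ n_u)=RF,\qquad R(F\circ a_t)=|t|^{s+b}RF,\qquad R(F\circ h)=|\det h|^{-1}(RF)\circ h.\tag{5}$$

Suppose that $s=1$ and $b$ is even. Let $\eta$ be the linear form with kernel $V_1$ and $\eta(e)=1$. The expression $F(w\wedge y)\,\eta(y)^{-b-2}$ is an even generalized function of $y\in V/E'\setminus\{0\}$, homogeneous of degree $-b-1$. Its invariant integral over the projective space $\mathbb P(V/E')$, normalized by $|\det(w\wedge\cdot)|$, equals $RF(w)$. This formula extends $R$ continuously to all of $J_1(V,l)$. The relations (5) persist, because $\eta^{-b-2}$ is an even homogeneous distribution.

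For the standard Euclidean form $P$ one finds
$$RF_P(w)=\frac{|w|^2}2\int_{S^b}\eta^{-b-2}=\pi^{b/2}\,\frac{\Gamma(-\frac{b+1}2)}{\Gamma(-\frac12)}\,|w|^2,$$
and the constant is non-zero. The maps $n_u,a_t,h$ generate a group transitive on positive definite forms. So the $RF_P$ span the same space as the functions $|hw|^2$. The quadratic forms in the Plücker coordinates form an irreducible $GL(V_1)$-module, so for $l=4$ we obtain
$$R\big(\mathcal K(V,4)\big)=\mathcal P(V_1).\tag{6}$$

**Lemma 7.2.** *Let $\mu$ be a continuous functional on $J_s(V,l)$ with $\mu(F\circ n_u)=\mu(F)$ and $\mu(F\circ a_t)=|t|^\gamma\mu(F)$.*

(a) *If $s>0$ and $\gamma=0$, then $\mu$ factors through the restriction $\mathrm{res}:J_s(V,l)\to J_s(V_1,l)$.*

(b) *If $s=1$, $b$ is even and $\gamma=b+1$, then $\mu$ factors through $R$.*

*Proof.* The $n_u$ act on $\Omega$ by translations, transitively on each fibre. So $\mu=\nu\circ R$ on sections supported in $\Omega$, for a unique continuous functional $\nu$. By (5), $\nu=0$ unless $\gamma=s+b$.

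The planes not containing $e$ are the graphs of linear maps $E\to\mathbb Re$ with $E\in\mathrm{Gr}_l(V_1)$. They form a vector bundle over $\mathrm{Gr}_l(V_1)$. Identify the densities on a graph with those on $E$. Then $a_t$ acts by multiplication by $t$ in the fibres. A distribution supported on the zero section is a finite sum of terms of pure transversal order $d\ge0$, and $a_t$ acts on such a term by $t^d$.

In case (a), $\nu=0$, so $\mu$ is supported on the zero section. Only the term $d=0$ can occur, which proves the assertion.

In case (b), $\mu-\nu\circ R$ is supported on the zero section and transforms by $|t|^{b+1}$. Since $b+1$ is odd, this character of $\mathbb R^*$ differs from every $t^d$. So $\mu=\nu\circ R$. ∎

### 7.3 The counterexample

Call $(V,l)$ *obstructed* if there are a group $B\subset GL(V)$, a positive character $\theta$ of $B$, and a continuous functional $\phi$ on $\mathcal K(V,l)$ such that

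* $\phi(F\circ g)=\theta(g)\phi(F)$ for all $g\in B$;
* no continuous extension of $\phi$ to $J_1(V,l)$ has this property.

**The pair $(\mathbb R^8,4)$ is obstructed.** Let $V_1=U\oplus\mathbb Re_7$ and $V=V_1\oplus\mathbb Re_8$, so that $b=4$. Let $B$ consist of the matrices that preserve $U$ and $V_1$ and act on $U$ by an element of $H$. Using (6), define $\phi$ as the composition
$$\mathcal K(V,4)\xrightarrow{\ R\ }\mathcal P(V_1)\xrightarrow{\ \mathrm{res}\ }\mathcal P(U)\xrightarrow{\ \ell\ }\mathbb C.$$
The first two arrows are onto. By (5), $\phi$ transforms by $\theta(g)=|g_{88}|^5|g_{77}|^{-1}$.

Suppose $\mu$ is an extension with the same character. Lemma 7.2(b) gives $\mu=\nu\circ R$ for a functional $\nu$ on $J_2(V_1,3)$. By (5), $\nu$ is invariant under $B\cap GL(V_1)$. Lemma 7.2(a), applied to $U\subset V_1$, gives $\nu=\tilde\ell\circ\mathrm{res}$. Then $\tilde\ell$ is an $H$-invariant extension of $\ell$, contradicting $(*)$.

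**Raising the dimension.** Suppose $(V_1,l)$ is obstructed and $V=V_1\oplus\mathbb Re$. Take the functional $\phi\circ\mathrm{res}$, and the group of all maps that preserve $V_1$ and restrict to an element of $B$. By Lemma 7.2(a), any equivariant extension factors through $\mathrm{res}$. Every $F_P$ on $V_1$ is the restriction of one on $V$, so this would give an equivariant extension of $\phi$. Hence $(V,l)$ is obstructed.

**Duality.** Passing to annihilators identifies $J_1(V,l)$ with $J_1(V^*,n-l)$, equivariantly up to a power of $|\det|$. It takes $F_P$ to a multiple of $F_{P^{-1}}$. So $(V,l)$ is obstructed if and only if $(V^*,n-l)$ is.

For $l\ge4$ and $n-l\ge4$, these two steps give the chain
$$(\mathbb R^8,4)\Rightarrow(\mathbb R^{l+4},4)\Rightarrow(\mathbb R^{l+4},l)\Rightarrow(\mathbb R^n,l).$$

Finally let $k=n-l$, and regard $\phi\otimes\mathrm{vol}$ as an element of $\mathrm{Val}_k^{+,-\infty}$ by (F2). The group $\mathbb R^*B$ acts on it by a positive character. Let $G$ be the kernel of this character. It is closed, contains $-I$, and is semialgebraic, so it has finitely many components.

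A scalar $t$ acts by $|t|^{-k}$ on all valuations and all Crofton distributions of degree $k$. Hence $\mathbb R^*G=\mathbb R^*B$. A $G$-invariant Crofton distribution for $\phi\otimes\mathrm{vol}$ would therefore be an extension of $\phi$ with character $\theta$. No such extension exists. ∎

## 8. Proof of Theorem C

Here $p,q\ge1$ are arbitrary; the definite case is trivial. Replacing $Q$ by $-Q$, and planes by their $Q$-orthogonal complements, we may assume $q\le p$ and $1\le k\le n/2$. Put $r=\min(q,k)$. By [F, Theorem 1], the dimension is at least $r+1$.

For the upper bound we use Muro's theorem, in the form stated in [F, §4]. For every $s\in\mathbb C$, the generalized functions $u$ on $\mathrm{Sym}_r(\mathbb R)$ satisfying
$$u(h^TXh)=|\det h|^{2s}u(X)\qquad(h\in GL_r(\mathbb R))$$
form a space of dimension $r+1$.

Write $V=L\oplus L^*\oplus V_0$, where $L$ and $L^*$ are dual null subspaces of dimension $r$, orthogonal to $V_0$. Choose a subspace $E_0\subset V_0$ of dimension $k-r$. If $k>r$, then $V_0$ is positive definite. For a symmetric map $X:L\to L^*$, put
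$$E_X=\mathrm{graph}(X)\oplus E_0,\qquad\text{so that}\qquad Q|_{E_X}\cong2X\oplus Q|_{E_0}.$$
Every $k$-plane has at least $k-r$ positive directions. So all possible signatures occur among the $E_X$, and by Witt's theorem this family meets every $O(p,q)$-orbit.

The normal space to the orbit at $E$ is the space of quadratic forms on the radical of $Q|_E$, by [BF2, Proposition 4.2]. The radical of $E_X$ is $\ker X$, and a variation $\dot X$ has normal component $2\dot X|_{\ker X}$. This can be any form on $\ker X$. Hence
$$O(p,q)\times\mathrm{Sym}_r(\mathbb R)\to\mathrm{Gr}_k(V),\qquad(g,X)\mapsto gE_X$$
is a surjective submersion.

Fix a basis $f_1,\dots,f_r$ of $L$ and a multivector $w_0$ spanning $E_0$. Put
$$w_X=(f_1+Xf_1)\wedge\dots\wedge(f_r+Xf_r)\wedge w_0.$$
Let $m$ be an invariant Crofton distribution, viewed as a generalized function of degree $-n-1$. Its pull-back $m(gw_X)$ is independent of $g$, so it equals a generalized function $u(X)$. The map $m\mapsto u$ is injective, because the submersion is onto.

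An element $h\in GL(L)$ acts isometrically on $V$ as $(h,h^{-T},I)$, and sends $w_X$ to $\det h\cdot w_{h^{-T}Xh^{-1}}$. Therefore
$$u(h^TXh)=|\det h|^{-n-1}u(X).$$
By Muro's theorem, the dimension is at most $r+1$. ∎
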